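\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\pdinv}{\mathsf{pdinv}}
\newcommand{\touch}{\mathsf{touch}}
\newcommand{\LRD}{\mathsf{LRD}}
\newcommand{\LRP}{\mathsf{LRP}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Op}{\mathsf{O}}
\newcommand{\Lb}{\overline{\Lambda}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
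\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Rectangular paths at roots of unity]{A tensor product theorem at roots of unity and cyclic sieving for rectangular paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Steinberg's tensor product theorem for the operators of the rectangular shuffle theorem and for the Delta and Theta operators. It holds for every slope, when $q$ is a root of unity and $t$ is arbitrary. We deduce that dinv exhibits cyclic sieving for the rotation of labelled rectangular paths, and that rectangular Dyck paths satisfy a $q$-Lucas theorem. We also find the joint distribution of dinv and area modulo $d=\gcd(m,n)$ on the paths of size $m\times n$, which turns out to be invariant under $\mathrm{GL}_2(\Z/d\Z)$.
\end{abstract}
\maketitle

\section{Introduction}

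The operator $\nabla$, which is diagonal in the basis of modified Macdonald polynomials, owes much of its interest to Haiman's theorem that $\nabla e_n$ is the character of the diagonal harmonics \cite{Hai}. The \emph{shuffle theorem}, conjectured in \cite{HHLRU} and proved by Carlsson and Mellit \cite{CM}, expands this character over labelled Dyck paths, with $q$ and $t$ recording the statistics dinv and area.

Many formulas of the same shape are now known. If the paths may cross the diagonal, one obtains the \emph{square paths theorem} for $\nabla p_n$, proposed by Loehr and Warrington \cite{LW} and proved by Sergel \cite{Ser}. Decorating some of the steps leads to the \emph{Delta conjecture} \cite{HRW} and to the \emph{Theta operators} \cite{DIV}. The rise version of that conjecture was settled in \cite{DM}, and a proof of the valley version has recently appeared in \cite{BGLQZ}. Changing the square into a rectangle brings in the elliptic Hall algebra \cite{BS,SV} and gives the \emph{rectangular shuffle theorem}, conjectured in \cite{GN,BGSX} and proved by Mellit \cite{Mel}.

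Iraci, Pagaria, Paolini and Vanden Wyngaerd \cite{IPPV} combined these directions. They conjectured a formula for all the paths in an $m\times n$ rectangle, together with decorated versions at $q=1$. They proved the undecorated formula for coprime $m$ and $n$ by rotating the paths: each orbit has $m$ elements, and it contributes $[m]_q$ times the weight of its only Dyck path. The general case is a recent theorem of Qiu and Zhang \cite{QZ}. When $m$ and $n$ have a common factor some orbits are short, and it is natural to ask what remains of the link between dinv and rotation.

We show that the answer is a cyclic sieving phenomenon in the sense of Reiner, Stanton and White \cite{RSW}. Up to an explicit sign, setting $q$ equal to an $m$-th root of unity of order $r$ leaves exactly the paths fixed by the rotation of order $r$, with their area and their labels (Theorem~\ref{thm:csp}). This comes from a property of the operators, which is our main result (Theorem~\ref{thm:main}). Let $\Fr$ raise $t$ and all the variables $x_i$ to the $r$-th power. At such a root of unity, the operators mentioned above act on a product $H\cdot\Fr G$ one factor at a time, and on $G$ they act as they do at $q=1$. The same theorem gives the joint distribution of dinv and area modulo $\gcd(m,n)$, a $q$-Lucas theorem for rectangular Dyck paths, and an evaluation of the symmetric function attached in \cite{IPPV} to decorated rectangular paths.

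The closest earlier result is the factorisation of Macdonald polynomials at roots of unity by Descouens and Morita \cite{DeM}, which extends the Hall--Littlewood case of Lascoux, Leclerc and Thibon \cite{LLT}. Our formulas for the diagonal operators $\nabla^a$ and $\Delta_f$ can be deduced from theirs, and for $\nabla^a$ they are also related to Mellit's integrality theorem \cite{MelInt}. The new cases are the remaining slopes and the Theta operators. Our theorem contains, for $r=1$, the known multiplicativity of the rectangular operators at $q=1$ and the theorem of Haglund and Tewari \cite{HT} that the operators $\Theta_{p_j}$ specialise to derivations. The Delta conjecture at $q=-1$ was studied in \cite{CJV}.

The proof realises all the operators as $q$-difference operators, following Schiffmann and Vasserot \cite{SV}. Two further ideas are borrowed. One is that double affine Hecke algebras acquire a large centre at roots of unity \cite{Obl,VV}, as skein algebras do \cite{BW}. The other is that central elements give rise to derivations \cite{DKP}. We prove directly the statements that we need.

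Our results are limited to roots of unity. They give no new formula for generic $q$, and we do not prove the decorated conjectures of \cite{IPPV} or construct a dinv for decorated paths.

\section{Symmetric functions}

We follow \cite{Mac,Hag} for symmetric functions and plethystic notation. Let $\Lambda$, $\Lb$ and $\Lambda_\Q$ be the algebras of symmetric functions in $X=x_1+x_2+\cdots$ with coefficients in $\CC(q,t)$, $\CC(t)$ and $\Q$, respectively. We write $\underline{f}$ for the operator of multiplication by $f$, and we set $M_j\coloneqq(1-q^j)(1-t^j)$ and $M\coloneqq M_1$.

The modified Macdonald polynomials
\[ \Ht_\mu \coloneqq t^{n(\mu)}J_\mu\left[\frac{X}{1-t^{-1}};q,t^{-1}\right] \]
are a basis of $\Lambda$. Give the cell $c$ in row $i$ and column $j$ the weight $\chi_c\coloneqq q^{j-1}t^{i-1}$, and let
\[ B_\mu\coloneqq\sum_{c\in\mu}\chi_c,\qquad \Pi_\mu\coloneqq\prod_{c\in\mu,\ c\neq(1,1)}(1-\chi_c). \]

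\begin{definition}
The operators $\nabla$, $\mathbf{\Pi}$ and $\Delta_f$ multiply $\Ht_\mu$ by $\prod_{c\in\mu}\chi_c$, by $\Pi_\mu$ and by $f[B_\mu]$, respectively.
\end{definition}

\begin{definition}[\cite{DIV}]
The operator $\Theta_f$ sends a homogeneous $G$ of positive degree to $\mathbf{\Pi}\left(f[X/M]\,\mathbf{\Pi}^{-1}G\right)$, and it sends $1$ to the constant term of $f$.
\end{definition}

We use $\Delta_f$ and $\Theta_f$ only for $f\in\Lambda_\Q$. Both $f\mapsto\Delta_f$ and $f\mapsto\Theta_f$ are algebra homomorphisms, and $\Delta_{p_j}(1)=\Theta_{p_j}(1)=0$.

For $c\in\Z$, define the operator $D_c$ by
\[ D_cG\coloneqq(-1)^c\,\langle z^c\rangle\ G[X+M/z]\sum_{i\geq0}(-z)^ie_i . \]
Since $p_j[X+M/z]=p_j+M_jz^{-j}$, we have
\begin{equation}\label{eq:pD}
[\,\underline{p_j},D_c]=(-1)^{j-1}M_jD_{c+j}.
\end{equation}

Let $a\geq0$ and $b\geq1$ be coprime. The action of the elliptic Hall algebra attaches to each $f\in\Lambda$ an operator on $\Lambda$, which is written $f[-MX^{a,b}]$ in \cite{BHMPS} and which we abbreviate to $f^{a,b}$. We need only the following properties.

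\begin{proposition}[\cite{BS}, {\cite[Section~3]{BHMPS}}]\label{prop:eha}
The map $f\mapsto f^{a,b}$ is a homomorphism of $\CC(q,t)$-algebras, and:
\begin{enumerate}[label=(\arabic*)]
\item $f^{0,1}=\underline{f}$;
\item $f^{a+b,b}=\nabla f^{a,b}\nabla^{-1}$;
\item if $a\geq1$, $f$ is homogeneous of degree $d$, and $m=ad$, then there are finitely many scalars $\phi_c$, indexed by $c\in\Z^m$, such that
\[ f^{a,b}=\sum_c\phi_c\,D_{c_1}\cdots D_{c_m}\qquad\text{and}\qquad f^{a,a+b}=\sum_c\phi_c\,D_{c_1+1}\cdots D_{c_m+1}. \]
\end{enumerate}
\end{proposition}

Property (3) says that the $D_c$ generate the right half of the elliptic Hall algebra, and that the shear $(a,b)\mapsto(a,a+b)$ is an automorphism of that half.

\begin{definition}
Set $F_{a,b}(f)\coloneqq f^{a,b}(1)$. For $m=ad$ and $n=bd$, let
\[ e_{m,n}\coloneqq F_{a,b}(e_d),\qquad p_{m,n}\coloneqq(-1)^{d-1}F_{a,b}(p_d). \]
\end{definition}

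These agree with the functions of \cite{IPPV} up to sign; our signs are those of \cite{QZ}. Throughout the paper, $d=\gcd(m,n)$, $a=m/d$ and $b=n/d$.

Let $\zeta\in\CC$ be a root of unity of order $r\geq1$. A symmetric function $G$ is \emph{regular at $\zeta$} if none of its coefficients has a pole along $q=\zeta$, and in this case we write $G|_\zeta\in\Lb$ for its specialisation. An operator $A$ is regular at $\zeta$ if it preserves this property, and then it induces an operator $A|_\zeta$ on $\Lb$.

\begin{definition}
The \emph{Frobenius map} $\Fr\colon\Lb\to\Lb$ is the $\CC$-algebra homomorphism given by $t\mapsto t^r$ and $x_i\mapsto x_i^r$. The \emph{Verschiebung} $V\colon\Lambda_\Q\to\Lambda_\Q$ is the algebra homomorphism with $Vp_j=r\,p_{j/r}$ if $r\mid j$, and $Vp_j=0$ otherwise.
\end{definition}

Applying $V$ to the series $\sum_kh_ku^k=\exp\sum_jp_ju^j/j$ and to its inverse, we find
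\begin{equation}\label{eq:V}
Vh_{rk}=h_k,\qquad Ve_{rk}=(-1)^{(r-1)k}e_k,\qquad Vh_k=Ve_k=0\ \text{ if } r\nmid k.
\end{equation}

\section{Combinatorial definitions}

\subsection{Labelled rectangular paths}

We recall the objects of \cite{IPPV}. Let $m,n\geq1$.

\begin{definition}
A \emph{column} is a possibly empty run of North steps, labelled from bottom to top by strictly increasing positive integers, followed by one East step. A \emph{labelled rectangular path} of size $m\times n$ is a sequence of $m$ columns with $n$ North steps in total, drawn from $(0,0)$ to $(m,n)$. The set of these paths is $\LRP(m,n)$.
\end{definition}

Suppose that the $i$-th North step of $\pi$ starts at $(u,v)$ and has label $w_i$. We set $a_i\coloneqq\frac mnv-u$ and $x^\pi\coloneqq\prod_ix_{w_i}$.

\begin{definition}
The \emph{area} of $\pi$ is $\area(\pi)\coloneqq\sum_i\lfloor a_i-\min_ja_j\rfloor$. If all the $a_i$ are nonnegative, then $\pi$ is a \emph{Dyck path}, and we put $\touch(\pi)\coloneqq\#\{i\mid a_i=0\}$. The set of labelled Dyck paths is $\LRD(m,n)$.
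\end{definition}

\begin{definition}
The pair $(i,j)$ is an \emph{attack} if $(a_i,i)<(a_j,j)<(a_i+\frac mn,i)$ in lexicographic order. Let $\pdinv(\pi)$ count the cells of the partition lying above $\pi$ for which
\[ \frac{\mathrm{arm}}{\mathrm{leg}+1}\leq\frac mn<\frac{\mathrm{arm}+1}{\mathrm{leg}}, \]
where the last fraction is infinite if the leg is $0$. Then
\[ \dinv(\pi)\coloneqq\pdinv(\pi)-\#\{\text{attacks }(i,j)\mid w_i\geq w_j\}-\#\{i\mid a_i<-\tfrac mn\}. \]
\end{definition}

\subsection{Rotation}

\begin{definition}
The \emph{rotation} $\rho\colon\LRP(m,n)\to\LRP(m,n)$ moves the first column of a path, with its labels, to the end.
\end{definition}

Clearly $\rho^m$ is the identity. Rotation permutes the numbers $a_i$ cyclically and adds the same constant to all of them, so it preserves $\area(\pi)$ as well as $x^\pi$.

Let $r\mid m$. A path is fixed by $\rho^{m/r}$ if and only if it consists of $r$ copies of a path of size $\frac mr\times\frac nr$, which requires $r\mid d$. The sequence $(a_i)$ is then also repeated $r$ times. Hence, for $r\mid d$,
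\begin{equation}\label{eq:fixed}
\sum_{\substack{\pi\in\LRP(m,n)\\ \rho^{m/r}\pi=\pi}}t^{\area(\pi)}x^\pi=\Fr\Bigg(\sum_{\pi\in\LRP(m/r,n/r)}t^{\area(\pi)}x^\pi\Bigg).
\end{equation}

\section{Results}\label{sec:results}

We start from two known theorems. Put $E(z)\coloneqq\sum_de_dz^d$. The functions $E_{d,k}$ of Garsia and Haglund (see \cite[Chapter~3]{Hag} or \cite[Section~2]{DIIP}) are given by
\begin{equation}\label{eq:Edk}
\sum_{d\geq0}E_{d,k}\,z^d=q^k\sum_{j=0}^k(-1)^jq^{\binom j2}\begin{bmatrix}k\\ j\end{bmatrix}_q\ \prod_{i=1}^jE(q^{-i}z)^{-1}.
\end{equation}
For fixed coprime $a,b\geq1$ we write $L_{d,k}\coloneqq F_{a,b}(E_{d,k})$. Note that $L_{0,0}=1$, and that $L_{d,k}=0$ if exactly one of $d,k$ is zero.

\begin{theorem}[\cite{Mel}, with \cite{HMZ}]\label{thm:mellit}
For $d,k\geq1$, we have
\[ L_{d,k}=\sum_{\substack{\pi\in\LRD(ad,bd)\\ \touch(\pi)=k}}q^{\dinv(\pi)}t^{\area(\pi)}x^\pi,\qquad e_{ad,bd}=\sum_kL_{d,k}. \]
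\end{theorem}

\begin{theorem}[\cite{QZ}; \cite{IPPV} for $d=1$]\label{thm:qz}
For $m,n\geq1$, we have
\[ \frac{[m]_q}{[d]_q}\,p_{m,n}=\sum_{\pi\in\LRP(m,n)}q^{\dinv(\pi)}t^{\area(\pi)}x^\pi. \]
\end{theorem}

We can now state our main result.

\begin{theorem}[Tensor product theorem]\label{thm:main}
Let $\zeta$ be a root of unity of order $r$. For $f\in\Lambda_\Q$, the operators $f^{a,b}$, $\Delta_f$ and $\Theta_f$ are regular at $\zeta$. Moreover, the following hold for all $G,H\in\Lb$.
\begin{enumerate}[label=(\arabic*)]
\item If $G$ is homogeneous of degree $g$, then $(\Fr G)^{a,b}|_\zeta$ is a multiplication operator, and
\[ F_{a,b}(H\cdot\Fr G)\big|_\zeta=(-1)^{(r-1)ag}\ F_{a,b}(H)\big|_\zeta\cdot\Fr\left(F_{a,b}(G)\big|_1\right). \]
\item Let $\Op$ be $\Delta$ or $\Theta$, and write $f[X+Y]=\sum_if'_i[X]f''_i[Y]$ with $f'_i,f''_i\in\Lambda_\Q$. Then
\[ \Op_f(H\cdot\Fr G)\big|_\zeta=\sum_i\Op_{f'_i}(H)\big|_\zeta\cdot\Fr\left(\Op_{Vf''_i}(G)\big|_1\right). \]
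\end{enumerate}
\end{theorem}

Its first consequence is cyclic sieving, for each fixed area and each fixed multiset of labels.

\begin{theorem}[Cyclic sieving]\label{thm:csp}
Let $\zeta$ be a root of unity whose order $r$ divides $m$. Then
\[ \sum_{\pi\in\LRP(m,n)}\zeta^{\dinv(\pi)+(a-1)\binom d2}\,t^{\area(\pi)}x^\pi=\sum_{\substack{\pi\in\LRP(m,n)\\ \rho^{m/r}\pi=\pi}}t^{\area(\pi)}x^\pi. \]
\end{theorem}

\begin{example}
Let $m=2$ and $n=4$. The heights of the two columns are $(2,2)$, with area $0$; or $(3,1)$ or $(1,3)$, with area $1$; or $(4,0)$ or $(0,4)$, with area $2$. We have
\[ p_{2,4}=(s_{22}+qs_{211}+q^2s_{1111})+t(1+q)(s_{211}+qs_{1111})+t^2(1+q)s_{1111}. \]
At $q=-1$ this becomes $s_{22}-s_{211}+s_{1111}=\sum_{i<j}x_i^2x_j^2$, which enumerates the paths made of two identical columns.
\end{example}

Modulo $d$, the symmetry between dinv and area extends to the whole group $\mathrm{GL}_2(\Z/d\Z)$. In the next statement, $\mu$ is the M\"obius function.

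\begin{corollary}\label{cor:gl2}
For $i,j\in\Z$, the sum of $x^\pi$ over the paths $\pi\in\LRP(m,n)$ with $\dinv(\pi)\equiv i$ and $\area(\pi)\equiv j\pmod d$ is
\[ \frac1{d^2}\sum_{\ell\mid d}(-1)^{(a-1)(d-d/\ell)}\Bigg(\sum_{s\mid\gcd(i,j,\ell)}s^2\mu(\ell/s)\Bigg)\ e_{n/\ell}\left[\tfrac m\ell\,(x_1^\ell+x_2^\ell+\cdots)\right]. \]
In particular, it depends on $i$ and $j$ only through $\gcd(i,j,d)$.
\end{corollary}

For Dyck paths, the evaluation at $\zeta$ reduces to the paths with fewer than $r$ touches.

\begin{theorem}[$q$-Lucas theorem]\label{thm:lucas}
Let $\zeta$ have order $r$, and let $k=k_0+rk_1$ with $0\leq k_0<r$. Then
\[ L_{d,k}\big|_\zeta=\sum_{d_0+rd_1=d}(-1)^{(r-1)(a-1)d_1}\ L_{d_0,k_0}\big|_\zeta\cdot\Fr\left(L_{d_1,k_1}\big|_1\right). \]
Consequently, with $e_{0,0}\coloneqq1$,
\[ \sum_{d\geq0}e_{ad,bd}\big|_\zeta\,z^d=\Bigg(\sum_{d\geq0}\sum_{k<r}L_{d,k}\big|_\zeta\,z^d\Bigg)\Bigg(\sum_{d\geq0}(-1)^{(r-1)(a-1)d}\Fr\left(e_{ad,bd}\big|_1\right)z^{rd}\Bigg). \]
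\end{theorem}

Finally, consider $S_{m,n,k}\coloneqq\frac{[m+k]_q}{[d]_q}\Theta_{e_k}p_{m,n}$. Its value at $q=1$ is conjectured in \cite[Section~4]{IPPV} to enumerate the rectangular paths with $m+k$ columns and $k$ decorated rises.

\begin{corollary}\label{cor:theta}
The function $S_{m,n,k}$ is regular at every root of unity. If the order $r$ of $\zeta$ divides $m+k$, then
\[ \zeta^{(a-1)\binom d2+\binom k2}\,S_{m,n,k}\big|_\zeta=\begin{cases}\Fr\left(S_{m/r,n/r,k/r}\big|_1\right)&\text{if $r$ divides $m$, $n$ and $k$,}\\ 0&\text{otherwise.}\end{cases} \]
\end{corollary}

\section{Difference operators}

Fix $N\geq1$. Let $\cA$ be the ring of finite sums $\sum_{\eta\in\mathbb{N}^N}c_\eta T^\eta$ with $c_\eta\in\CC(q,t,x_1,\dots,x_N)$, where the $T_i$ commute with each other and
\[ T_i\,c=c(x_1,\dots,qx_i,\dots,x_N)\,T_i. \]
This ring acts on rational functions.

Let $\zeta$ be a root of unity of order $r$. The elements of $\cA$ whose coefficients have no pole along $q=\zeta$ are called \emph{regular at $\zeta$}. They form a subring, because the substitution $x_i\mapsto qx_i$ preserves the order of vanishing along $q=\zeta$. Specialisation maps this subring onto the ring $\cA_\zeta$ defined in the same way with $\zeta$ in place of $q$. We stress that the symbols $T^\eta$ remain linearly independent in $\cA_\zeta$, although $T_i^r$ acts trivially on functions.

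The ring $\cA_1$ is commutative. We define a homomorphism $\Fr\colon\cA_1\to\cA_\zeta$ by
\[ t\mapsto t^r,\qquad x_i\mapsto x_i^r,\qquad T_i\mapsto T_i^r. \]
Its image is central in $\cA_\zeta$.

\begin{lemma}\label{lem:bracket}
Let $U,W\in\cA$ be regular at $\zeta$, and let $U',W'\in\cA$ be regular at $1$. Suppose that $U|_\zeta=\Fr(U'|_1)$ and $W|_\zeta=\Fr(W'|_1)$. Then both sides of
\[ \frac{[U,W]}{q^r-1}\bigg|_\zeta=r\,\Fr\left(\frac{[U',W']}{q-1}\bigg|_1\right) \]
are defined, and they are equal.
\end{lemma}

\begin{proof}
For $u,w\in\cA_1$, let
\[ \{u,w\}\coloneqq\sum_ix_iT_i\left(\frac{\partial u}{\partial T_i}\frac{\partial w}{\partial x_i}-\frac{\partial u}{\partial x_i}\frac{\partial w}{\partial T_i}\right). \]
We show that the left hand side is defined and equals $r\Fr\{u,w\}$, where $u=U'|_1$ and $w=W'|_1$. The case $r=1$ of this statement then identifies the right hand side.

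Since $W|_\zeta$ is central, $[U,W]$ vanishes at $\zeta$, so the left hand side is defined. For the same reason, adding to $U$ a regular element multiplied by $q-\zeta$ changes $[U,W]$ by a regular element multiplied by $(q-\zeta)^2$. The same holds with the roles of $U$ and $W$ exchanged. So the left hand side depends only on $u$ and $w$, and it is additive in each of them.

We may therefore assume that $u=f(t,x)T^\eta$ and $w=g(t,x)T^\theta$, with $U=f(t^r,x^r)T^{r\eta}$ and $W=g(t^r,x^r)T^{r\theta}$. Put $Q=q^{r^2}$, and let $Q^\eta x^r$ denote the tuple of the $Q^{\eta_i}x_i^r$. Then
\[ [U,W]=\left(f(t^r,x^r)\,g(t^r,Q^\eta x^r)-g(t^r,x^r)\,f(t^r,Q^\theta x^r)\right)T^{r(\eta+\theta)}. \]
Dividing by $Q-1$ and letting $Q\to1$ gives $\Fr\{u,w\}$. Finally, $(Q-1)/(q^r-1)$ takes the value $r$ at $\zeta$.
\end{proof}

We pass from $\Lambda$ to $N$ variables through the algebra homomorphism
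\[ \varphi_N(G)\coloneqq G[(t-1)(x_1+\dots+x_N)]. \]
It maps $\Lambda$ onto the symmetric polynomials, it is injective in degrees at most $N$, and on $\Lb$ it commutes with $\Fr$.

We say that $\widehat A\in\cA$ \emph{represents} an operator $A$ on $\Lambda$ if $\varphi_N\circ A=\widehat A\circ\varphi_N$. There is at most one such $\widehat A$. Indeed, the $T^\eta$ restrict to distinct ring homomorphisms on the symmetric polynomials, so these restrictions are linearly independent by Dedekind's lemma. The assignment $A\mapsto\widehat A$ respects linear combinations and products.

\begin{definition}
An operator $A$ on $\Lambda$ is \emph{tame} if, for every $N$, it is represented by an element $\widehat A$ that is regular at all roots of unity. For tame $A$ and $A'$, we write $A\rhd_\zeta A'$ if $\widehat A|_\zeta=\Fr\big(\widehat{A'}|_1\big)$ for every $N$.
\end{definition}

For instance, $\underline G$ is tame for every $G\in\Lb$, and $\underline{\Fr G}\rhd_\zeta\underline G$.

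\begin{lemma}\label{lem:mult}
A tame operator is regular at every root of unity. If $A\rhd_\zeta A'$, then $A|_\zeta$ is the multiplication by $\Fr\left(A'(1)|_1\right)$.
\end{lemma}

\begin{proof}
Let $A$ be tame and let $G$ be regular at $\zeta$. The polynomial $\varphi_N(AG)=\widehat A\,\varphi_N(G)$ has no pole along $q=\zeta$, so neither have its coefficients. The map $\varphi_N$ does not involve $q$, so taking $N\geq\deg(AG)$ shows that $AG$ is regular at $\zeta$.

Now let $\widehat{A'}|_1=\sum_\eta c_\eta T^\eta$. Then $\widehat A|_\zeta=\sum_\eta\Fr(c_\eta)T^{r\eta}$ acts on functions as the multiplication by
\[ \Fr\Big(\sum_\eta c_\eta\Big)=\Fr\left(\varphi_N(A'(1)|_1)\right)=\varphi_N\left(\Fr(A'(1)|_1)\right). \]
As $N$ is arbitrary, the second statement follows.
\end{proof}

\begin{definition}
A \emph{Frobenius sequence} is a sequence $W_1,W_2,\dots$ of commuting tame operators such that $W_{rj}\rhd_\zeta W_j$ for all $r,j\geq1$ and all $\zeta$ of order $r$. Its \emph{derivations} are the commuting maps
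\[ \delta_j(A)\coloneqq\frac{[W_j,A]}{q^j-1}. \]
For $f\in\Lambda_\Q$, we write $f\langle\delta\rangle$ for the image of $f$ under the substitution $p_j\mapsto\delta_j$.
\end{definition}

\begin{lemma}\label{lem:transfer}
Let $\delta_1,\delta_2,\dots$ be the derivations of a Frobenius sequence, and let $f\in\Lambda_\Q$. If $A$ is tame, then so is $f\langle\delta\rangle(A)$. If $A\rhd_\zeta A'$, then
\[ f\langle\delta\rangle(A)\ \rhd_\zeta\ (Vf)\langle\delta\rangle(A'). \]
\end{lemma}

\begin{proof}
The set of $f$ for which the lemma holds is closed under linear combinations and products, so we may take $f=p_j$.

Let $A$ be tame. If $\zeta^j\neq1$, then the element representing $\delta_j(A)$ is clearly regular at $\zeta$. If $\zeta^j=1$, then $\widehat{W_j}|_\zeta$ is central, so $[\widehat{W_j},\widehat A]$ vanishes at $\zeta$, while $q^j-1$ has a simple zero there. Thus $\delta_j(A)$ is tame.

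Suppose now that $A\rhd_\zeta A'$. If $r\nmid j$, then the commutator vanishes at $\zeta$ because $\widehat A|_\zeta$ is central, and the denominator does not vanish. Hence $\delta_j(A)\rhd_\zeta0$. If $j=ri$, we apply Lemma~\ref{lem:bracket} to $W_{ri}\rhd_\zeta W_i$ and $A\rhd_\zeta A'$. Since
\[ \frac{q^r-1}{q^{ri}-1}\bigg|_\zeta=\frac1i=\frac{q-1}{q^i-1}\bigg|_1, \]
we obtain $\delta_{ri}(A)\rhd_\zeta r\,\delta_i(A')$.
\end{proof}

\section{The tensor product theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use two Frobenius sequences. The operators $\underline{p_j}/(t^j-1)$ form one, because they are represented by $x_1^j+\dots+x_N^j$. The operators $(q^j-1)\Delta_{p_j}$ form another, by Lemma~\ref{lem:delta} below. Their derivations are, respectively,
\[ \gamma_j(A)=\frac{[\,\underline{p_j},A]}{M_j}\qquad\text{and}\qquad\alpha_j(A)=[\Delta_{p_j},A]. \]

Say that $A$ \emph{adds $n$ cells} if each $A\Ht_\nu$ is a linear combination of the $\Ht_\mu$ with $\mu\supseteq\nu$ and $|\mu/\nu|=n$. By the Pieri rule \cite[VI.6]{Mac}, $\underline{p_j}$ adds $j$ cells. For any $A$, the coefficient of $\Ht_\mu$ in $f\langle\alpha\rangle(A)\Ht_\nu$ is $f[B_\mu-B_\nu]$ times the coefficient of $\Ht_\mu$ in $A\Ht_\nu$. If $A$ adds $n$ cells, it follows that $e_n\langle\alpha\rangle(A)=\nabla A\nabla^{-1}$.

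For $m\geq0$ and $n\geq1$, let $R_{m,n}\coloneqq(p_d)^{a,b}$. In particular, $R_{0,n}=\underline{p_n}$.

\textbf{Claim 1:} the operator $R_{m,n}$ is tame and adds $n$ cells, and
\begin{equation}\label{eq:euclid}
R_{m+n,n}=e_n\langle\alpha\rangle(R_{m,n}),\qquad R_{m,m+n}=h_m\langle\gamma\rangle(R_{m,n}).
\end{equation}

The second formula is trivial for $m=0$. For $m\geq1$, let $\psi$ be the linear map that sends $z_1^{c_1}\cdots z_m^{c_m}$ to $D_{c_1}\cdots D_{c_m}$. By \eqref{eq:pD} and the Leibniz rule,
\[ \gamma_j(\psi(\phi))=\psi\left((-1)^{j-1}p_j(z_1,\dots,z_m)\,\phi\right). \]
The substitution $p_j\mapsto(-1)^{j-1}p_j$ sends $h_m$ to $e_m$, so $h_m\langle\gamma\rangle(\psi(\phi))=\psi(z_1\cdots z_m\,\phi)$. The second formula now follows from Proposition~\ref{prop:eha}(3).

By the Euclidean algorithm, every pair $(m,n)$ is reached from $(0,d)$ by the moves $(m,n)\mapsto(m+n,n)$ and $(m,n)\mapsto(m,m+n)$. The first move is conjugation by $\nabla$, and the second is given by the formula just proved. By induction, $R_{m,n}$ adds $n$ cells, and this gives the first formula in \eqref{eq:euclid}. Tameness follows by the same induction from Lemma~\ref{lem:transfer}.

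\textbf{Claim 2:} $R_{rm,rn}\rhd_\zeta(-1)^{(r-1)m}R_{m,n}$.

For $m=0$ this reads $\underline{p_{rn}}\rhd_\zeta\underline{p_n}$. Suppose that it holds for $(m,n)$. By \eqref{eq:euclid}, Lemma~\ref{lem:transfer} and \eqref{eq:V},
\begin{align*}
R_{rm+rn,rn}=e_{rn}\langle\alpha\rangle(R_{rm,rn})&\ \rhd_\zeta\ (-1)^{(r-1)(m+n)}e_n\langle\alpha\rangle(R_{m,n})=(-1)^{(r-1)(m+n)}R_{m+n,n},\\
R_{rm,rm+rn}=h_{rm}\langle\gamma\rangle(R_{rm,rn})&\ \rhd_\zeta\ (-1)^{(r-1)m}h_m\langle\gamma\rangle(R_{m,n})=(-1)^{(r-1)m}R_{m,m+n}.
\end{align*}
So the claim holds for all pairs.

We can now prove part (1). Each $f^{a,b}$ is a polynomial in the $R_{aj,bj}$, so it is regular at $\zeta$. By Claim 2 and Lemma~\ref{lem:mult}, $(p_{rj})^{a,b}|_\zeta$ is the multiplication by $(-1)^{(r-1)aj}\Fr\left(F_{a,b}(p_j)|_1\right)$. The case $r=1$ shows that $G\mapsto F_{a,b}(G)|_1$ is an algebra homomorphism on $\Lb$. Expanding $G$ in power sums, we conclude that $(\Fr G)^{a,b}|_\zeta$ is the multiplication by $(-1)^{(r-1)ag}\Fr\left(F_{a,b}(G)|_1\right)$. Applying this operator to $F_{a,b}(H)|_\zeta$ gives (1).

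\textbf{Claim 3:} the operators $(q^j-1)\Theta_{p_j}$ form a Frobenius sequence.

Let $g_j\coloneqq\sum_{i=0}^j(-1)^ie_i$. If $\mu\supseteq\nu$ and $|\mu/\nu|=j$, then $g_j[B_\mu-B_\nu]=\prod_{c\in\mu/\nu}(1-\chi_c)$. This equals $\Pi_\mu/\Pi_\nu$ if $\nu\neq\varnothing$, and it vanishes if $\nu=\varnothing$. Comparing with the definition of $\Theta_{p_j}$, we obtain
\[ (q^j-1)\Theta_{p_j}=g_j\langle\alpha\rangle\left(\frac{\underline{p_j}}{t^j-1}\right). \]
By \eqref{eq:V} we have $Vg_{rj}=g_j$. The Theta operators commute, so the claim follows from Lemma~\ref{lem:transfer}.

It remains to prove part (2). For both choices of $\Op$, the maps $\delta_j(A)=[\Op_{p_j},A]$ are the derivations of a Frobenius sequence. Since $\Op_{p_j}(1)=0$, we have $\Op_{p_j}(G)=\delta_j(\underline G)(1)$ for $G\in\Lb$. The operator $\delta_j(\underline G)$ is tame, so $\Op_{p_j}$ is regular at every root of unity, and hence so is $\Op_f$.

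Applying Lemma~\ref{lem:transfer} to $\underline{\Fr G}\rhd_\zeta\underline G$, and then Lemma~\ref{lem:mult}, we see that $[\Op_{p_j},\underline{\Fr G}]\big|_\zeta$ is the multiplication by $\Fr\left(\Op_{Vp_j}(G)|_1\right)$. In other words,
\[ \Op_{p_j}(H\cdot\Fr G)\big|_\zeta=\Op_{p_j}(H)\big|_\zeta\cdot\Fr G+H\cdot\Fr\left(\Op_{Vp_j}(G)\big|_1\right), \]
which is (2) for $f=p_j$. The coproduct, $V$ and $f\mapsto\Op_f$ are algebra homomorphisms, so the set of $f$ for which (2) holds for all $G$ and $H$ is a subalgebra of $\Lambda_\Q$. It contains the power sums, so it is all of $\Lambda_\Q$.
\end{proof}

\begin{lemma}\label{lem:delta}
The operators $(q^j-1)\Delta_{p_j}$ form a Frobenius sequence.
\end{lemma}

\begin{proof}
Fix $N$. The polynomial $\varphi_N(\Ht_\mu)$ is a scalar multiple of $J_\mu(x_1,\dots,x_N;q,t^{-1})$, and it vanishes if $\mu$ has more than $N$ rows. Consider Macdonald's difference operator
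\[ \cD(u)\coloneqq\sum_{I\subseteq\{1,\dots,N\}}(-u)^{|I|}\,t^{\binom{|I|}2}\prod_{i\in I,\ j\notin I}\frac{x_i-tx_j}{x_i-x_j}\ \prod_{i\in I}T_i. \]
By \cite[VI.3--4]{Mac}, with $t$ inverted and $u$ rescaled, it acts on $\varphi_N(\Ht_\mu)$ with eigenvalue $\prod_{i=1}^N(1-uq^{\mu_i}t^{i-1})$. Since $\cA$ acts faithfully on symmetric polynomials, the coefficients of $\cD(u)$ commute. We can thus define $\cY_j\in\cA$ by
\[ \cD(u)=\exp\Big(-\sum_{j\geq1}\cY_j\,u^j/j\Big). \]
Each $\cY_j$ is regular at all roots of unity, and its eigenvalue on $\varphi_N(\Ht_\mu)$ is
\[ \sum_{i=1}^Nq^{j\mu_i}t^{j(i-1)}=(q^j-1)\,p_j[B_\mu]+\sum_{i=1}^Nt^{j(i-1)}. \]
Hence $(q^j-1)\Delta_{p_j}$ is tame, being represented by $\cY_j-\sum_it^{j(i-1)}$. It suffices to show that $\cY_{rj}|_\zeta=\Fr(\cY_j|_1)$. This is trivial for $r=1$, so let $r>1$.

\textbf{Claim 1:} the element $\cY_{rj}|_\zeta$ involves only monomials $T^\eta$ with $\eta\in r\mathbb{N}^N$.

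The operator $\underline{p_1}$ adds one cell $c$, and $p_k[\chi_c]=\chi_c^k$. Therefore $[\Delta_{p_k},\underline{p_1}]=(\ad\Delta_{p_1})^k(\underline{p_1})$. Passing to representatives, with $\sigma=x_1+\dots+x_N$, we get
\[ [\cY_k,\sigma]=\frac{q^k-1}{(q-1)^k}\,(\ad\cY_1)^k(\sigma). \]
For $k=rj$ the right hand side vanishes at $\zeta$, because $\zeta\neq1$. So $\cY_{rj}|_\zeta$ commutes with $\sigma$. In $\cA_\zeta$ we have
\[ [c_\eta T^\eta,\sigma]=c_\eta\Big(\sum_i(\zeta^{\eta_i}-1)x_i\Big)T^\eta, \]
and the claim follows.

\textbf{Claim 2:} $\prod_{l=0}^{r-1}\cD(\zeta^lu)\big|_\zeta=\Fr\left(\cD(u^r)|_1\right)$, where $\Fr$ is applied to the coefficient of each power of $u$.

The product is equal to $\exp\big(-\sum_j\cY_{rj}u^{rj}/j\big)$. By Claim 1, its specialisation involves only monomials $T^\eta$ with $\eta\in r\mathbb{N}^N$. Each of the $r$ factors has degree at most one in each $T_i$. So only the monomials $\prod_{i\in I}T_i^r$ can occur, and such a monomial arises only by choosing the subset $I$ in every factor. Its coefficient is
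\[ \prod_{l=0}^{r-1}\Bigg((-\zeta^lu)^{|I|}\,t^{\binom{|I|}2}\prod_{i\in I,\ j\notin I}\frac{\zeta^lx_i-tx_j}{\zeta^lx_i-x_j}\Bigg)=(-u^r)^{|I|}\,t^{r\binom{|I|}2}\prod_{i\in I,\ j\notin I}\frac{x_i^r-t^rx_j^r}{x_i^r-x_j^r}, \]
which proves the claim.

Taking logarithms in Claim 2 and comparing the coefficients of $u^{rj}$ gives $\cY_{rj}|_\zeta=\Fr(\cY_j|_1)$.
\end{proof}

With this lemma, Theorem~\ref{thm:main} is proved.

\section{Cyclic sieving}

We now derive the remaining statements of Section~\ref{sec:results}. The product of all the $r$-th roots of unity is $(-1)^{r-1}$, so
\begin{equation}\label{eq:sign}
\zeta^{\binom k2}=(-1)^{k-k/r}\qquad\text{whenever } r\mid k.
\end{equation}
If $r\mid d$, then $p_d=\Fr p_{d/r}$. Theorem~\ref{thm:main}(1) with $H=1$ gives
\begin{equation}\label{eq:pmn}
p_{m,n}\big|_\zeta=(-1)^{(a-1)(d-d/r)}\Fr\left(p_{m/r,n/r}\big|_1\right).
\end{equation}

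\begin{proof}[Proof of Theorem~\ref{thm:csp}]
We specialise Theorem~\ref{thm:qz}, recalling that $p_{m,n}$ is regular at $\zeta$. If $r\nmid d$, then $[m]_q/[d]_q$ vanishes at $\zeta$, and no path is fixed by $\rho^{m/r}$. If $r\mid d$, then $[m]_q/[d]_q$ takes the value $a$ at $\zeta$. By \eqref{eq:sign} and \eqref{eq:pmn}, the left hand side of the theorem is then $\Fr\left(a\,p_{m/r,n/r}|_1\right)$. By Theorem~\ref{thm:qz} at $q=1$ and \eqref{eq:fixed}, this is the right hand side.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gl2}]
By Theorem~\ref{thm:qz}, the coefficients of $p_{m,n}$ can have poles only where $q$ is a root of unity. Since $p_{m,n}$ is regular there, they are polynomials. They are also symmetric in $q$ and $t$. Indeed, exchanging $q$ and $t$ sends $\Ht_\mu$ to $\Ht_{\mu'}$ and $B_\mu$ to $B_{\mu'}$, so it commutes with $\Delta_{p_j}$, and by \eqref{eq:euclid} it commutes with $R_{m,n}$.

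Let $\zeta$ and $\xi$ be $d$-th roots of unity, let $r$ be the order of $\zeta$, and let $\ell$ be the least common multiple of the two orders. Then $\xi^r$ has order $\ell/r$, which divides $d/r$. We apply \eqref{eq:pmn} and set $t=\xi$, then exchange $q$ and $t$, and apply \eqref{eq:pmn} again at the root $\xi^r$. This gives
\[ p_{m,n}(x;\zeta,\xi)=(-1)^{(a-1)(d-d/\ell)}\,p_{m/\ell,n/\ell}(x_1^\ell,x_2^\ell,\dots;1,1). \]
At $q=t=1$, Theorem~\ref{thm:qz} says that $a\,p_{m/\ell,n/\ell}$ enumerates the sequences of $m/\ell$ columns with $n/\ell$ North steps. It is therefore equal to $e_{n/\ell}[\frac m\ell X]$, and
\[ \sum_{\pi\in\LRP(m,n)}\zeta^{\dinv(\pi)}\xi^{\area(\pi)}x^\pi=(-1)^{(a-1)(d-d/\ell)}\,e_{n/\ell}\left[\tfrac m\ell\,(x_1^\ell+x_2^\ell+\cdots)\right]. \]
Multiply by $\zeta^{-i}\xi^{-j}/d^2$ and sum over $\zeta$ and $\xi$. The sum of $\zeta^{-i}\xi^{-j}$ over all pairs of $s$-th roots of unity is $s^2$ if $s$ divides both $i$ and $j$, and $0$ otherwise. By M\"obius inversion, the pairs with a given value of $\ell$ contribute the inner sum in the statement.
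\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lucas}]
In \eqref{eq:Edk}, write $j=j_0+rj_1$ with $0\leq j_0<r$. The classical $q$-Lucas theorem and the identity $\prod_{i=0}^{r-1}(-\zeta^i)=-1$ give
\[ (-1)^j\zeta^{\binom j2}\begin{bmatrix}k\\ j\end{bmatrix}_\zeta=(-1)^{j_0}\zeta^{\binom{j_0}2}\begin{bmatrix}k_0\\ j_0\end{bmatrix}_\zeta\cdot(-1)^{j_1}\binom{k_1}{j_1}. \]
Hence
\[ \sum_dE_{d,k}\big|_\zeta\,z^d=\Big(\sum_dE_{d,k_0}\big|_\zeta\,z^d\Big)\left(1-P(z)^{-1}\right)^{k_1}, \]
where
\[ P(z)\coloneqq\prod_{i=1}^rE(\zeta^iz)=\sum_d(-1)^{(r-1)d}\Fr(e_d)\,z^{rd}. \]
At $q=1$, formula \eqref{eq:Edk} reads $\sum_dE_{d,k_1}|_1\,z^d=(1-E(z)^{-1})^{k_1}$. Therefore
\[ E_{d,k}\big|_\zeta=\sum_{d_0+rd_1=d}(-1)^{(r-1)d_1}\,E_{d_0,k_0}\big|_\zeta\cdot\Fr\left(E_{d_1,k_1}\big|_1\right). \]
The first formula follows by applying Theorem~\ref{thm:main}(1) to each summand. The second follows by summing over $k_0$ and $k_1$ and using Theorem~\ref{thm:mellit}.
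\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:theta}]
If $r\nmid d$, then $[d]_q$ does not vanish at $\zeta$. So $S_{m,n,k}$ is regular at $\zeta$, and it vanishes there when $r\mid m+k$.

Suppose that $r\mid d$. By \eqref{eq:pmn} and Theorem~\ref{thm:main}(2) with $H=1$,
\[ \Theta_{e_k}p_{m,n}\big|_\zeta=(-1)^{(a-1)(d-d/r)}\Fr\left(\Theta_{Ve_k}\,p_{m/r,n/r}\big|_1\right). \]
If $r\nmid k$, this vanishes by \eqref{eq:V}, which cancels the simple zero of $[d]_q$. In this case $r\nmid m+k$, so there is nothing more to prove. If $r\mid k$, then $[m+k]_q/[d]_q$ takes the value $(m+k)/d$ at $\zeta$. This is also the value at $q=1$ of the corresponding factor of $S_{m/r,n/r,k/r}$, so the formula follows from \eqref{eq:V} and \eqref{eq:sign}.
\end{proof}

\end{document}
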